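\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{frontmatter}
\title{A $\rho^{-5}$ tail in the spin--resolved pair--distribution
functions of jellium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the long--range behavior of the spin--resolved
pair--distribution functions of the 3D unpolarized electron gas beyond the
random phase approximation and beyond collisionless Landau theory. In the
normal Fermi--liquid phase the magnetic structure factor behaves as
$s\,k+\alpha\,k^2\ln(1/k)+O(k^2)$. We express $s$ and $\alpha$ through
quasiparticle parameters, to all orders in the interaction, and show that
$\alpha>0$ throughout this phase. The $\rho^{-4}$ tail of each spin
component is therefore followed by a $\rho^{-5}$ term, rather than by the
$\rho^{-6}$ term assumed so far. At high density
$\alpha=r_s^{3/2}/(36\pi)$. An independent calculation confirms this value
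and gives the full crossover on the screening length. We also determine the
amplitude of the $\rho^{-8}$ tail of the total function.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Jellium, a system of electrons on a rigid neutralizing background, is the
reference from which most approximate density functionals are built. Its
pair--distribution functions enter this construction through analytic
models. Simulations reach only a few interelectronic spacings, so the
long--range part of such models has to come from theory.

We use Hartree atomic units and consider the unpolarized gas at zero
temperature, with density $n=q_F^3/3\pi^2$ and $q_F=(9\pi/4)^{1/3}/r_s$.
Distances and wavevectors are scaled as $\rho=q_Fr$ and $k=q/q_F$. The total
functions are $g=\frac12(g_{\uparrow\uparrow}+g_{\uparrow\downarrow})$ and
$S=S_{\uparrow\uparrow}+S_{\uparrow\downarrow}$. The magnetic ones are
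$g_-=\frac12(g_{\uparrow\uparrow}-g_{\uparrow\downarrow})$ and
$S_-=S_{\uparrow\uparrow}-S_{\uparrow\downarrow}$. They are related by
\begin{equation}
g_-(\rho)=\frac32\int_0^\infty dk\,k^2\,[S_-(k)-1]\,
\frac{\sin k\rho}{k\rho},
\label{eq_FT}
\end{equation}
and the same transform takes $S$ into $g-1$.

Gori-Giorgi, Sacchetti and Bachelet~\cite{GSB} tabulated the small--$k$
behavior of these functions using the random phase approximation (RPA).
Their table amounts to $S_-=\frac34k-\frac1{16}k^3$, with tails
$\frac94(\rho^{-4}+\rho^{-6})$ in the spin--resolved correlation functions.
They took the linear term to be exact. They left open the validity of the
cubic term at lower densities, and the coefficient $d$ of the $k^5$ term in
$S$. These limits were built into spin--resolved models~\cite{GSB2,SKTP}.

It has since been pointed out that interactions change the linear term. Wang,
Samajdar and Torquato~\cite{WST} found this for jellium in the Hubbard
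approximation. For neutral liquids with one Landau parameter it was worked
out by Cai and Cheng~\cite{CC} and by Wu {\sl et al.}~\cite{Wu}, whose
expansion contains only odd powers of $k$. Multipair excitations are usually
assigned a contribution of order $k^2$ to $S_-$~\cite{PN,DS}. The work
closest to ours is that of Zyuzin, Sharma and Maslov~\cite{ZSM}. They showed,
at one loop in the screened interaction, that the spin spectral function
falls off as $q^2/\omega$ above the particle--hole continuum. The underlying
mechanism is spin Coulomb drag~\cite{DV}.

Here we show that this mechanism changes the form of the equal--time
correlations. This requires the spin response one order beyond Landau theory
at all frequencies, since the continuum could supply a logarithm of its own.
To our knowledge, the $k^2\ln k$ term, its all--orders coefficient and the
crossover function given below are new. Sec.~\ref{sec_res} summarizes the
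results, Sec.~\ref{sec_der} derives them, and Sec.~\ref{sec_HD} treats the
high--density limit.

\section{Behavior of the correlation functions at long range}
\label{sec_res}
We assume a paramagnetic normal Fermi liquid, described by the skeleton
expansion in the screened interaction~\cite{NL}. This excludes ordered
phases, and the exponentially large distances at which Kohn--Luttinger
pairing would matter. Our derivations use the standard power counting of that
expansion; they are not mathematical theorems about the Schr\"odinger ground
state. With $\omega_p=\sqrt{4\pi n}$, the results are as follows.
\[
\begin{array}{l|c|c}
 & S(k\to0) & g(\rho\to\infty)\\ \hline
\uparrow\downarrow &
-\dfrac s2\,k-\dfrac\alpha2\,k^2\ln\dfrac1k+O(k^2) &
1+\dfrac{3s}{\rho^4}+\dfrac{9\pi\alpha}{2\rho^5}\\[2mm]
\uparrow\uparrow &
\dfrac s2\,k+\dfrac\alpha2\,k^2\ln\dfrac1k+O(k^2) &
1-\dfrac{3s}{\rho^4}-\dfrac{9\pi\alpha}{2\rho^5}\\[2mm]
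{\rm total} & \dfrac{q_F^2k^2}{2\omega_p}+c\,k^4+d\,k^5 &
1-\dfrac{1080\,d}{\rho^8}
\end{array}
\]
The $\uparrow\uparrow$ row includes exchange. The last column gives the
nonoscillating part of $g$, in the sense defined below.

Let $m^*$ be the effective mass, $v_F=q_F/m^*$ and $N(0)=m^*q_F/\pi^2$. The
spin--antisymmetric Landau parameters define $K_l=1+F_l^a/(2l+1)$, which are
positive by stability. Let $M$ be the symmetric tridiagonal matrix with zero
diagonal and
\begin{equation}
M_{l-1,l}=b_l=l\,\sqrt{\frac{K_{l-1}K_l}{4l^2-1}},\qquad l=1,2,\dots
\label{eq_M}
\end{equation}
Let $M'$ be the same matrix built from $K_l^s=1+F_l^s/(2l+1)$, with the rows
and columns $l=0,1$ removed. We write $|M|=(M^2)^{1/2}$.

Finally, let $A(x,\phi)/N(0)$ be the amplitude for two antiparallel--spin
quasiparticles on the Fermi surface to exchange a momentum of modulus $xq_F$,
each keeping its spin. Here $\phi$ is the angle between the components of the
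incoming momenta normal to the transfer. Then
\begin{align}
s&=\frac{3}{2K_0}\,|M|_{00},\label{eq_s}\\
\alpha&=\frac{K_1^2}{48}\int_0^2dx\,x^2\int_0^{2\pi}\frac{d\phi}{2\pi}\,
|A(x,\phi)|^2,\label{eq_alpha}\\
d&=\frac{3\pi^2}{40}\Big(\frac{q_F}{m^*}\Big)^2K_2^s\,|M'|_{22}.
\label{eq_d}
\end{align}
Eqs.~(\ref{eq_s}) and~(\ref{eq_d}) follow from Landau theory, with all
harmonics kept. If all $K_l=1$, then $M$ is the matrix of $\cos\theta$,
$|M|_{00}=\frac12$, and we recover $s=\frac34$. Eq.~(\ref{eq_alpha}) lies
beyond the collisionless theory.

The coefficient $\alpha$ cannot vanish. As $x\to0$, $A$ tends to the
difference $A^s-A^a$ of Landau's forward amplitudes. Their averages over the
Fermi surface are $A_0^a=F_0^a/(1+F_0^a)$ and, by perfect screening,
$A_0^s=1$~\cite{PN}. The forward limit of $A$ thus has the average $1/K_0>0$.
Hence $A$ is nonzero on a set of finite measure, and $\alpha>0$ at every
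density in the normal phase.

To define the last column of the table, average $g$ against $f(\rho/L)$, with
$f$ smooth and supported in a shell away from the origin, and let
$L\to\infty$. By Parseval's identity this probes $S$ at $k\sim1/L$. Friedel
oscillations and even powers of $k$ drop out, and a remainder $o(k^\lambda)$
gives $o(L^{-3-\lambda})$. Eq.~(\ref{eq_FT}) maps
\[
k^\lambda\;\longmapsto\;
-\tfrac32\,\Gamma(2+\lambda)\,\sin(\pi\lambda/2)\,\rho^{-3-\lambda}.
\]
Thus $k\mapsto-3\rho^{-4}$ and $k^5\mapsto-1080\rho^{-8}$ (half the prefactor
printed in Ref.~\cite{GSB}). Differentiation at $\lambda=2$ gives
$k^2\ln(1/k)\mapsto-\frac{9\pi}{2}\rho^{-5}$.

\section{Spin response beyond the Landau limit}
\label{sec_der}
Let $\chi_-$ be the spin--density response function, and put
$X(q,\omega)=-\chi_-(q,i\omega)\ge0$. The fluctuation--dissipation theorem,
the continuity equation and the $f$--sum rule give
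\begin{equation}
S_-=\frac1{\pi n}\int_0^\infty X\,d\omega,\qquad
X=\frac{q^2}{\omega^2}\,[\,n-\Lambda(q,\omega)\,],
\label{eq_FDT}
\end{equation}
where $\Lambda\ge0$ is the longitudinal spin--current response at imaginary
frequency. We expand $X$ in $\eta=\max(|\omega|,v_Fq)/v_Fq_F$ at fixed
$u=\omega/v_Fq$. Brackets denote averages over the direction $\hat p$ on the
Fermi surface, without complex conjugation, and $\mu=\hat p\cdot\hat q$.

{\it Landau limit.\/}
Let $K$ be the operator with eigenvalue $K_l$ on spherical harmonics of
degree $l$. In a unit external field, the displacement $\zeta(\hat p)$ of the
Fermi surface obeys $iu\,\zeta=\mu(K\zeta+1)$, and
$\chi_-=N(0)\langle\zeta\rangle$~\cite{PN}. In the basis of normalized
Legendre polynomials, $K^{1/2}\mu K^{1/2}$ is the matrix $M$ of
Eq.~(\ref{eq_M}). Odd functions of $M$ have no $00$ element, so
$X=N(0)X_0(u)$ with
\begin{equation}
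X_0(u)=\frac1{K_0}\Big(\frac{M^2}{u^2+M^2}\Big)_{00}.
\label{eq_X0}
\end{equation}
We shall also need the deviation from local equilibrium,
\begin{equation}
\psi=K\zeta+1=K^{1/2}\,\frac{iu}{iu-M}\,K^{-1/2}\,1
=1+\frac{K_1\mu}{iu}+O(u^{-2}).
\label{eq_psi}
\end{equation}
Since $M$ is self--adjoint, the mean--square norm of $\psi$ is bounded
uniformly for all real $u$.

{\it First correction.\/}
We follow the method of Eliashberg~\cite{El}. In terms of exact propagators
and of the irreducible spin--channel vertex $I$,
\[
\chi_-=2\int D\,\Gamma,\qquad \Gamma=1+\int I\,D\,\Gamma,\qquad
D=G(p+q/2)\,G(p-q/2).
\]
Interaction lines carry no spin, so they never form an intermediate state of
this channel by themselves. In particular, there is no singular $1/q^2$ term
in $I$.

Nonanalytic terms in $G^{-1}$ and $I$ come from intermediate states with all
lines near the Fermi surface. Three lines have a spectral weight
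$\propto\nu^2$ at frequency $\nu$~\cite{Lu}. Two lines with total momentum
$P$, $0<P<2q_F$, have a weight $\propto\nu/P$. They occur in the crossed
particle--hole and particle--particle channels of $I$. With fermion
frequencies $\epsilon,\epsilon'$ and quasiparticle energies $\xi,\xi'$, this
gives
\begin{align}
ZG^{-1}&=i\epsilon-\xi+i\gamma\,\epsilon|\epsilon|+\Pi_2+\cdots,
\label{eq_G}\\
I&=I_0+h_1\frac{|\epsilon-\epsilon'|}{|\hat p-\hat p'|}
+h_2\frac{|\epsilon+\epsilon'|}{|\hat p+\hat p'|}+\Pi_1+\cdots.
\label{eq_I}
\end{align}
Here $\Pi_j$ is a homogeneous polynomial of degree $j$ in the small
variables. The functions $h_{1,2}(\hat p\cdot\hat p')$ are products of
screened scattering amplitudes and are bounded.

The omitted terms are of relative order $\eta^2$, up to logarithms. This
includes the two regions where Eq.~(\ref{eq_I}) fails. Within an angle $\eta$
of $\hat p'=\pm\hat p$, the error is of order one on a solid angle $\eta^2$.
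Near $P=2q_F$, it is of order $\eta\ln\eta$ on a solid angle $\eta$.

The regular part of $D$ only renormalizes the vertices~\cite{NL}. Its
singular part is
\begin{equation}
\int d\xi\,D=\frac{2\pi iZ^2\,{\rm sgn}\,\omega}{i\omega-v_Fq\mu}\,
\theta\big(|\omega|/2-|\epsilon|\big).
\label{eq_D}
\end{equation}
At leading order $\Gamma$ does not depend on $\epsilon$. The Ward identity
for spin identifies $Z\Gamma$ with the effective field of Landau theory, so
that $Z\Gamma/(i\omega-v_Fq\mu)=\psi/i\omega$. The first correction is
\[
\delta\chi_-=2\int\Gamma\,\delta D\,\Gamma
+2\iint\Gamma D\,\delta I\,D\Gamma .
\]

Consider first the polynomial terms, including those from the curvature of
the Fermi surface. Any integral
${\rm sgn}\,\omega\int_{-|\omega|/2}^{|\omega|/2}\epsilon^jd\epsilon$ is a
polynomial in $\omega$. These terms therefore give functions of degree one in
$({\bf q},\omega)$ that contain no ${\rm sgn}\,\omega$, and are odd under
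$({\bf q},\omega)\to(-{\bf q},-\omega)$. Since $\chi_-$ is even, they cancel.

For the nonanalytic terms, put $\epsilon_\pm=\epsilon\pm\omega/2$. In the
window of Eq.~(\ref{eq_D}),
\[
{\rm sgn}\,\omega\int d\epsilon\,
\big(\epsilon_+|\epsilon_+|-\epsilon_-|\epsilon_-|\big)=\tfrac23|\omega|^3,
\qquad
\iint d\epsilon\,d\epsilon'\,|\epsilon\mp\epsilon'|=\tfrac13|\omega|^3 .
\]
Each of these multiplies two factors $\psi/i\omega$. For $\omega>0$ we thus
obtain
\begin{equation}
X=N(0)\,\big[X_0(u)-\pi k\,u\,\langle\psi\,C\psi\rangle\big]+X_r .
\label{eq_X}
\end{equation}
The collision operator $C$ is dimensionless, rotationally invariant, and
independent of $q$ and $\omega$. It is a constant plus an integral operator
with the angular kernels of Eq.~(\ref{eq_I}). These kernels are integrable on
the sphere, so $C$ is bounded. Consequently $\langle\psi C\psi\rangle$ is
bounded for all $u$, and the region $\omega\lesssim v_Fq$ produces no
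logarithm.

Let $C_l$ be the eigenvalues of $C$. Spin conservation, $X(0,\omega)=0$,
requires $C_0=0$. Eq.~(\ref{eq_psi}) then gives
\begin{equation}
\langle\psi\,C\psi\rangle=-\frac{K_1^2C_1}{3u^2}+O(u^{-3}),
\qquad u\to\infty .
\label{eq_largeu}
\end{equation}

The remainder $X_r$ is $O(\eta^{1+\delta})$ for any $0<\delta<1$. The same
expansion applies to $\Lambda$, which differs from $\chi_-$ only in its
external vertices. The second of Eqs.~(\ref{eq_FDT}) therefore improves the
estimate to
\begin{equation}
X_r=O\big(\eta^{1+\delta}/(1+u^2)\big).
\label{eq_rem}
\end{equation}
The well--known $q^2\ln q$ term of the static susceptibility~\cite{BKV} is
part of $X_r$. It is unrelated to the logarithm found here.

{\it The eigenvalue $C_1$.\/}
Let $J=\sum_i\sigma_ip_{iz}$, with $\sigma_i=\pm1$, be the spin current of
$N$ electrons. Its spectrum is
$\Phi(\omega)=N^{-1}\sum_m|J_{m0}|^2\delta(\omega-\omega_m)$, and
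\[
\Lambda(0,\omega)=n\int_0^\infty
\frac{2\omega'\,\Phi(\omega')}{\omega'^2+\omega^2}\,d\omega'
=\Lambda(0,0^+)-\pi n\,\Phi'(0)\,|\omega|+\cdots .
\]
Comparison with Eqs.~(\ref{eq_X}) and~(\ref{eq_largeu}), using
$N(0)v_Fq_F=3n$, gives $K_1^2C_1=q_F^2\Phi'(0)$.

As $\omega\to0$, $\Phi$ is dominated by states with two quasiparticle--quasihole
pairs, of momenta ${\bf Q}$ and $-{\bf Q}$. The leading part of $J_{m0}$ comes
from the poles on the four external lines. It equals the scattering amplitude
times $\Delta J/\omega$, where $\Delta J$ is the spin current of the state. A
quasiparticle carries the spin current $\sigma K_1p_z/m^*$~\cite{QVM}. Hence
$\Delta J=0$ for parallel spins, and $\Delta J=2K_1Q_z/m^*$ for antiparallel
spins.

The density of pairs of given spin, momentum $Q<2q_F$ and energy $\omega'$ is
$m^{*2}\omega'/4\pi^2Q$. The convolution of two such densities contains
$\int_0^\omega\omega'(\omega-\omega')d\omega'=\omega^3/6$. With a bar for the
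average over $\phi$,
\[
\Phi=\frac1n\int_{Q<2q_F}\frac{d^3Q}{(2\pi)^3}\,
\frac{4K_1^2Q^2}{3m^{*2}\omega^2}\,\frac{\overline{|A|^2}}{N(0)^2}
\Big(\frac{m^{*2}}{4\pi^2Q}\Big)^2\frac{\omega^3}6
=\frac{\omega K_1^2}{48\,q_F^2}\int_0^2x^2\,\overline{|A|^2}\,dx .
\]
Thus $K_1^2C_1$ is the number $\alpha$ of Eq.~(\ref{eq_alpha}).

{\it Frequency integral.\/}
Split the integral in Eq.~(\ref{eq_FDT}) at a small fixed frequency
$\omega_0$. Above $\omega_0$ we have $0\le X/q^2\le n/\omega^2$. By dominated
convergence, this part is a constant times $k^2$, plus $o(k^2)$.

The same holds for the integral of $X_r$ below $\omega_0$. By
Eq.~(\ref{eq_rem}), $X_r/q^2$ is bounded by a multiple of the integrable
function $\omega^{\delta-1}$ for $\omega>v_Fq$. The range $\omega<v_Fq$ gives
only $O(k^{2+\delta})$.

With $U=\omega_0/v_Fq$, what is left is
\[
\frac{3k}\pi\int_0^UX_0\,du-3k^2\int_0^Uu\,\langle\psi\,C\psi\rangle\,du .
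\]
Eq.~(\ref{eq_X0}) gives $\int_0^\infty X_0\,du=\pi|M|_{00}/2K_0$. Since
$X_0\simeq K_1/3u^2$ at large $u$, the finite upper limit only changes the
$k^2$ term. By Eq.~(\ref{eq_largeu}), the second term is $\alpha k^2\ln U$
plus a constant times $k^2$, up to $o(k^2)$. Altogether, for some constant
$\beta$,
\begin{equation}
S_-(k)=s\,k+\alpha\,k^2\ln\frac1k+\beta\,k^2+o(k^2).
\label{eq_main}
\end{equation}
Since $S=q_F^2k^2/2\omega_p+o(k^2)$, this establishes the first two rows of
the table.

{\it Total structure factor.\/}
Through order $k^5$, the plasmon and multipair states contribute only $k^2$
and $k^4$ terms to $S$. The $k^5$ term is the weight of the screened
single--pair states~\cite{PN,IKP}. For $\omega$ of order $v_Fq$, the density
response $\chi$ and the proper polarization $\tilde\chi$ satisfy
\[
-{\rm Im}\,\chi\simeq(q^2/4\pi)^2\,{\rm Im}\,(1/\tilde\chi).
\]
Now $\tilde\chi$ is given by Eq.~(\ref{eq_X0}) with $K_l^s$ in place of $K_l$,
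continued to $iu=z=\omega/v_Fq+i0$. Two steps of the continued fraction for a
tridiagonal resolvent give
\[
\frac{N(0)}{\tilde\chi}=\frac{3z^2}{K_1^s}-K_0^s
-\frac45\,K_2^s\,z\,\big[(z-M')^{-1}\big]_{22}.
\]
The imaginary part of the right--hand side, integrated over $z>0$, is
$\frac{2\pi}5K_2^s|M'|_{22}$. Multiplication by
$v_Fq\,(q^2/4\pi)^2/\pi nN(0)$ yields $d\,k^5$, with $d$ as in
Eq.~(\ref{eq_d}).

\section{The high--density limit}
\label{sec_HD}
In this section momenta are measured in units of $q_F$ and energies in units
of $q_F^2$, so that $N(0)=1/\pi^2$ and $n=1/3\pi^2$. The Thomas--Fermi
wavevector is $\kappa=(4/\pi q_F)^{1/2}$, and $\kappa^3=16r_s^{3/2}/3\pi^2$.

{\it The coefficients.\/}
As $r_s\to0$ we have $K_1\to1$ and $A\to\kappa^2/(x^2+\kappa^2)$. The integral
in Eq.~(\ref{eq_alpha}) is dominated by $x\sim\kappa$, and to leading order
\begin{equation}
\alpha=\frac{\pi\kappa^3}{192}=\frac{r_s^{3/2}}{36\pi},\qquad
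g_{\uparrow\downarrow}\to1+\frac{3s}{\rho^4}+\frac{r_s^{3/2}}{8\rho^5}.
\label{eq_HD}
\end{equation}

For comparison with Ref.~\cite{GSB} we also record the slope. To first order
in the Landau function,
$\delta X_0=-\langle\langle F^a\mu\mu'/(iu-\mu)(iu-\mu')\rangle\rangle$. The
integral over $u$ gives
\[
\delta s=-6\,\Big\langle\!\Big\langle F^a\,\frac{\mu|\mu'|}{\mu+|\mu'|}\,
\theta(\mu)\,\theta(-\mu')\Big\rangle\!\Big\rangle
=-\frac32\int_0^1 d\sigma\,F^a\,
\big[\sigma-(1-\sigma^2)\,{\rm artanh}\,\sigma\big].
\]
The last form follows by averaging over $\hat q$ at fixed
$\sigma=|\hat p-\hat p'|/2$. With $F^a=-\kappa^2/8\sigma^2$, the first--order
slope is $s^{(1)}=\frac34+\frac3{16}(2\ln2-1)\kappa^2$. The RPA value is
therefore exact only at $r_s=0$.

{\it First order in the screened interaction.\/}
We now compute $S_-$ directly, without using Sec.~\ref{sec_der}. Write the RPA
interaction, with $v_Q$ the bare one, as
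\[
W(Q,i\nu)=v_Q-\int_0^\infty d\Omega\,B(Q,\Omega)\,
\frac{2\Omega}{\Omega^2+\nu^2},\qquad B\ge0 .
\]
For $Q\ll1$ one has $N(0)W=\kappa^2/[Q^2+\kappa^2R(\nu/Q)]$, where
$R(u)=1-u\arctan(1/u)$.

Diagrams with the two spin vertices on different fermion loops vanish. This
leaves the self--energy and exchange--vertex diagrams. Let $f_{\bf p}$ be the
free occupation, and define
\[
a_{\bf p}=f_{\bf p}-f_{\bf p+Q},\qquad
\Delta_{\bf p}={\bf Q}\cdot{\bf p}+Q^2/2,\qquad
\varphi_{\bf p}=(i\nu-\Delta_{\bf p})^{-1}.
\]
Below, each momentum integral carries $(2\pi)^{-3}$ and the $\nu$ integral
carries $(2\pi)^{-1}$. At fixed density, the self--energy changes the
occupation by
$\delta f_{\bf p}=\int_{{\bf Q}\nu}Wa_{\bf p}\varphi_{\bf p}^2$. Integration
over the external frequency gives
\begin{align}
\delta S_-&=-\frac4n\int_{\bf p}\delta f_{\bf p}\,f_{\bf p+k}
+\frac2n\int_{{\bf pQ}\nu}W\,a_{\bf p}\,a_{\bf p+k}\,
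\varphi_{\bf p}\,\varphi_{\bf p+k}\nonumber\\
&=-\frac1n\int_{{\bf pQ}\nu}W\,a_{\bf p}\,a_{\bf p+k}\,
(\varphi_{\bf p}-\varphi_{\bf p+k})^2 .
\label{eq_dS}
\end{align}
For the second line we symmetrized the first term under
$({\bf p},{\bf Q},\nu)\to({\bf p+Q},-{\bf Q},-\nu)$ and
$({\bf p},{\bf k})\to({\bf p+k},-{\bf k})$. Such squared differences are
familiar from the first--order polarizability~\cite{GT}.

When nonzero, $a_{\bf p}$ has the sign of $\Delta_{\bf p}$. Let $\int^\pm$ run
over the momenta with $a_{\bf p}a_{\bf p+k}=\pm1$, and put
$\Delta=|\Delta_{\bf p}|$, $\Delta'=|\Delta_{\bf p+k}|$. The $\nu$ integral is
done by residues, with the result $\delta S_-=S_a+S_b+S_c$:
\begin{align*}
S_a&=\frac1n\int^+_{\bf pQ}\int_0^\infty d\Omega\,
\frac{B\;({\bf k}\cdot{\bf Q})^2}{(\Omega+\Delta)^2(\Omega+\Delta')^2},\\
S_b&=\frac1n\int^-_{\bf pQ}\frac{2\,W(Q,0)}{|{\bf k}\cdot{\bf Q}|},\qquad
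S_c=\frac1n\int^-_{\bf pQ}\int_0^\infty d\Omega\,B\,h,\\
h&=\frac2{\Omega(\Delta+\Delta')}
\Big(\frac\Delta{\Omega+\Delta}+\frac{\Delta'}{\Omega+\Delta'}\Big)
-\frac1{(\Omega+\Delta)^2}-\frac1{(\Omega+\Delta')^2}.
\end{align*}

{\it Crossover on the screening length.\/}
We put $k=\kappa y$ and let $\kappa\to0$ at fixed $y$.

In the region $\int^-$, the momenta ${\bf p}$ and ${\bf p+k+Q}$ lie on one
side of the Fermi surface, and ${\bf p+k}$ and ${\bf p+Q}$ on the other. The
moduli of their four energies add up to $|{\bf k}\cdot{\bf Q}|$. Three
independent energies thus fill a tetrahedron of volume
$|{\bf k}\cdot{\bf Q}|^3/6$. The Jacobian is
$|{\bf p}\cdot({\bf k}\times{\bf Q})|^{-1}$, and there are two solutions for
${\bf p}$. For $k,Q\ll1$ the region therefore has the volume
$|{\bf k}\cdot{\bf Q}|^3/3|{\bf k}\times{\bf Q}|$.

It follows that small $Q$ contributes
$\frac k{32}\int dQ\,Q^3N(0)W(Q,0)$ to $S_b$. This is linear in $k$, and
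agrees with the small--$\sigma$ part of $\delta s$. With $v_Q$ in place of
$W(Q,0)$, $S_b$ is ordinary first--order perturbation theory~\cite{RPR}. The
difference $N(0)[W(Q,0)-v_Q]\simeq-\kappa^4/Q^2(Q^2+\kappa^2)$ changes the
slope, and otherwise contributes $O(\kappa^4k^2\ln\kappa)$.

In $S_c$, the kernel $h$ is homogeneous of degree $-2$ and decays as
$\Omega^{-3}$. At small $\Omega$,
\begin{equation}
N(0)B\simeq\frac{\Omega}{2Q}\,\frac{\kappa^4}{(Q^2+\kappa^2)^2}.
\label{eq_B}
\end{equation}
The integral $\int\Omega h\,d\Omega$ is thus of order one. The volume found
above then gives $S_c=O(\kappa^4k^2)$.

Diagrams with more screened lines are $O(\kappa^4)$ and also change the
slope. By the usual high--density power counting, their nonlinear part is
$O(\kappa^4k^2)$ for momentum transfers of order one. For transfers of order
$\kappa$ it is smaller than $S_a$ by a factor $\kappa^2$. These estimates hold
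up to logarithms, so all such terms are $o(\kappa^5)$.

There remains $S_a$, which is dominated by $Q\sim\kappa$. There
$\Delta\simeq\Delta'\simeq Q\mu$, where now $\mu=|\hat Q\cdot\hat p|$ and
$\mu'=|\hat k\cdot\hat p|$. The integral over the energy of ${\bf p}$ is the
overlap of two intervals of length $Q\mu$, displaced by $k\mu'$. It equals
$(Q\mu-k\mu')_+$, with $(\cdot)_+$ the positive part. The azimuthal average of
$(\hat k\cdot\hat Q)^2$ is
\[
w(\mu,\mu')=\mu^2\mu'^2+\tfrac12(1-\mu^2)(1-\mu'^2).
\]
Setting $Q=\kappa t$ and $\Omega=zQ$, we find $S_a\simeq\kappa^5{\cal F}(y)$,
with
\begin{align}
{\cal F}(y)&=\frac34\,y^2\int_0^\infty t\,dt\int_0^1d\mu\int_0^1d\mu'\,
w(\mu,\mu')\,(t\mu-y\mu')_+\,m(t,\mu),\label{eq_F}\\
m(t,\mu)&=\int_0^\infty\frac{N(0)B\;dz}{(z+\mu)^4}
=-\int_{-\infty}^{\infty}\frac{du}{2\pi}\,
\frac1{[t^2+R(u)]\,(iu-\mu)^4}.\nonumber
\end{align}
Let $S_-^{(1)}$ be the structure factor through first order in the bare
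interaction. Collecting terms,
\begin{equation}
S_-(k)=S_-^{(1)}(k)+(s-s^{(1)})\,k+\kappa^5{\cal F}(k/\kappa)+o(\kappa^5).
\label{eq_cross}
\end{equation}
The function ${\cal F}$ is positive and has no parameters. It is the
spin--channel counterpart of the Wang--Perdew scaling function of the total
correlation hole~\cite{WP}.

For $y\to0$, Eq.~(\ref{eq_F}) is dominated by $y\ll\mu\ll1$. There
Eq.~(\ref{eq_B}) gives $m\simeq1/[12\mu^2(1+t^2)^2]$, and
$\int_0^1w\,d\mu'=\frac13$. Hence
\[
{\cal F}(y)\simeq\frac{y^2}{48}\,\ln\frac1y\int_0^\infty
\frac{t^2\,dt}{(1+t^2)^2}=\frac{\pi}{192}\,y^2\ln\frac1y .
\]
This reproduces both the logarithm of Eq.~(\ref{eq_main}) and the coefficient
in Eq.~(\ref{eq_HD}). It also shows that at high density the $\rho^{-5}$ law
sets in at $\rho\sim1/\kappa$.

For $y\to\infty$ the range $1\ll t\ll y$ dominates. There $N(0)B\simeq z/2t^4$
for $z<1$, so that $m\simeq(1+3\mu)/[12t^4\mu^2(1+\mu)^3]$. The $\mu'$
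integral gives $t^2\mu^2(1-\mu^2)/4y$, and
\[
{\cal F}(y)\simeq\frac{y\ln y}{64}\int_0^1
\frac{(1-\mu)(1+3\mu)}{(1+\mu)^2}\,d\mu=\frac{8\ln2-5}{64}\,y\ln y .
\]
At wavelengths shorter than the screening length, the new term thus turns
into a logarithmic drift of the slope.

\section{Conclusions}
In the normal phase of jellium, the nonanalytic part of the magnetic
structure factor is not a series in odd powers of $k$. Quasiparticle
collisions add the term $\alpha k^2\ln(1/k)$, with $\alpha>0$ given by
Eq.~(\ref{eq_alpha}). The resulting $\rho^{-5}$ tail has opposite signs for
parallel and antiparallel spins, and cancels in the total function. It
dominates the $\rho^{-6}$ term of Ref.~\cite{GSB} at large distance for every
$r_s>0$ in this phase. Since $\alpha=q_F^2\Phi'(0)$, this equal--time tail
measures the low--frequency dissipation of spin current.

The table of Sec.~\ref{sec_res} and Eq.~(\ref{eq_cross}) should replace the
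RPA limits as long--range constraints on spin--resolved models. We have not
attempted a new fit. At high density the new tail is small: it exceeds
$\frac94\rho^{-6}$ only for $\rho>18\,r_s^{-3/2}$. At metallic densities, the
evaluation of Eqs.~(\ref{eq_s})--(\ref{eq_d}) requires the Landau parameters
and the antiparallel--spin scattering amplitude as numerical input.

\end{document}
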